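# The Exact Approximation Ratio of the First-price Auction for Capacitated Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much revenue the first-price auction can lose with risk-averse agents in the capacitated model of Fu, Hartline, and Hoy. For $n\ge2$ agents with a common capacity and i.i.d. regular values, the worst-case ratio of optimal revenue to first-price revenue is exactly $(1+\Omega)\frac n{n-1}$, where $\Omega=0.567143\ldots$ solves $\Omega e^\Omega=1$. The known guarantee of $5$ becomes $3.134\ldots$, and the known large-market guarantee of $3$ becomes $1.567\ldots$. The proof constructs one monotone virtual value for small capacities and another for large capacities.

## 1 Introduction

A seller who knows the risk attitudes and the value distribution of her buyers can use random prices to lower their information rents. The first-price auction needs none of this knowledge. It still gains from risk aversion, because risk-averse agents shade their bids less. We ask how far it can fall behind the fully informed seller.

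Fu, Hartline, and Hoy (2013) posed this question for *capacitated* agents, whose utility is their wealth truncated at a capacity $C$. They proved that the first-price auction is a $5$-approximation for $n\geq 2$ agents with i.i.d. regular values. Their argument splits the optimal revenue into three terms and compares each with the first-price revenue separately. This gives $1+2\frac n{n-1}$, which tends to $3$.

A sharp bound requires an additive comparison. The first-price revenue is the second-price revenue plus a premium from risk aversion. We show that the optimal revenue is at most $(1+\Omega)\frac n{n-1}$ times the second-price revenue plus *the same premium*.

**Summary of Results.** Our main result, Theorem 5.1, is that the approximation ratio is exactly $(1+\Omega)\frac n{n-1}$ for every $n\ge2$. It has three parts.

- A family of instances with values below the capacity approaches this ratio (Section 3).
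- When the capacity is small relative to the second-price revenue, local incentive constraints give the upper bound (Section 4.1).
- When it is large, we decompose the distribution into equal-revenue distributions. We bound each using non-local incentive constraints and the constraint that only one item is sold (Sections 4.2 and 4.3).

**Related Work.** Matthews (1983) and Maskin and Riley (1984) study optimal auctions for risk-averse buyers. The closest work is Fu et al. (2013), and we know of no later improvement of their bound. We use their model, their incentive constraints, and their description of the first-price equilibrium. Our lower bound optimizes their single-agent Example 4.2, which earns about $1.55$ times the monopoly revenue, and combines it with the tight instance for the theorem of Bulow and Klemperer (1996).

Feng, Hartline, and Li (2019) show that anonymous pricing is a $(2+\ln\gamma)e$-approximation for capacitated agents whose values are at most $\gamma$ times their capacities. Feng, Hartline, and Li (2020) treat more general non-linear agents. The mechanisms in both papers depend on the prior.

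Triangle revenue curves are used as extremal instances by Alaei et al. (2015) and Hartline, Johnsen, and Li (2020). Our virtual values are dual solutions in the spirit of Cai, Devanur, and Weinberg (2016).

## 2 Preliminaries

**Capacitated Agents.** There is one item and there are $n\ge2$ agents. An agent with value $v$ who wins at price $p$ has utility $\min(v-p,C)$, where $0<C<\infty$. Values are i.i.d. from a continuous distribution $F$ with positive density $f$ on an interval of $[0,\infty)$. The distribution is *regular*: $\varphi(v)=v-\frac{1-F(v)}{f(v)}$ is non-decreasing.

As in Fu et al., losers pay nothing, winners pay at most their reported values, and a winner's price may be negative. We write $\mathrm{OPT}$ for the supremum of the revenue of Bayesian incentive compatible (BIC) mechanisms. Throughout,
$$G=F^{n-1},\qquad \mu=n(1-F),\qquad W(v)=\int_{-\infty}^vG,\qquad \langle g\rangle=n\,\mathbf E[g(v)].$$

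**Risk-neutral Benchmarks.** We have $v-\varphi=\mu/(nf)$, and $v\mu(v)$ is a concave function of $\mu$ with slope $\varphi$. The probability that at least two values exceed $v$ is
$$S(v)=1-G(v)-\tfrac{n-1}n\,\mu(v)G(v).\tag{1}$$
By Myerson (1981), the second-price revenue is $\mathrm{SPA}=\int_0^\infty S=\langle vG-W\rangle$. For finite mean, the optimal risk-neutral revenue is $\mathrm{MYE}=\langle\varphi^+G\rangle$. Bulow and Klemperer (1996) show that $\mathrm{SPA}$ is at least the optimal risk-neutral revenue from $n-1$ agents, which is $(n-1)\mathbf E[\varphi^+F^{n-2}]$. Hence
$$\mathrm{MYE}\le\tfrac n{n-1}\,\mathrm{SPA}.\tag{2}$$
Differentiation also shows that
$$S(v)=\tfrac{d}{dv}\big[v(1-G(v))\big]\quad\text{wherever }F(v)=\tfrac v{v+c}\text{ for a constant }c.\tag{3}$$

**Incentives.** Given a BIC mechanism, let $x(v)$ and $U(v)$ be the interim winning probability and expected utility, averaged over the agents. Put $y=x-U/C$. The next lemma contains the downward incentive constraint of Fu et al. and the easy half of the feasibility condition of Border (1991).

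**Lemma 2.1.** *We have $0\le U/C\le x\le1$ and*
$$U(v')\ge U(v)+y(v)\min(v'-v,\,C)\qquad\text{for }v\le v'.\tag{IC}$$
*The revenue is at most $\langle vx-U\rangle$. For every non-negative non-decreasing $\lambda$, we have $\langle\lambda x\rangle\le\langle\lambda G\rangle$.*

*Proof.* A truthful winner's utility $u$ lies in $[0,C]$ and is at most her wealth. This gives the first claim and the revenue bound. To an agent whose value is higher by $d$, the same outcome is worth $\min(u+d,C)$. By concavity in $u$, this is at least $u+(1-u/C)\min(d,C)$. Taking expectations gives (IC). Finally, $\langle\lambda x\rangle$ is the expectation of $\lambda$ at the winner's value (zero if nobody wins), while $\langle\lambda G\rangle$ is its expectation at the highest value. ∎

In particular, $U$ is non-decreasing.

**The First-price Auction.** Fu et al. (Theorem 5.1 and Proposition 5.3) show that there is a unique symmetric equilibrium, that the highest value wins in it, and that an agent with value $v$ bids at least $v-C$. Let $\mathrm{FPA}$ be its revenue. If $F$ has infinite mean then $\mathrm{FPA}=\infty$, so we consider instances with finite mean. The following functions restate their payment identity:
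$$V(v)=\inf_{z\le v}\Big\{C\,G(z)+\int_z^vG\Big\},\qquad M=W-V.$$
Both are non-negative and non-decreasing, and $V\le CG$.

**Lemma 2.2.** $\mathrm{FPA}\ge\mathrm{SPA}+\langle M\rangle$.

*Proof.* Let $V^*$ be the equilibrium utility. A winner's wealth is at most $C$, so $\mathrm{FPA}=\langle vG-V^*\rangle$ and $V^*\le CG$. A type $z<v$ can copy the bid of $v$, so $V^*(v)-V^*(z)\le(v-z)G(v)$. Summing over fine partitions gives $V^*(v)\le CG(z)+\int_z^vG$. Thus $V^*\le V$. ∎

## 3 A Lower Bound on the Approximation Ratio

**Theorem 3.1.** *For each $n\ge2$, the supremum of $\mathrm{OPT}/\mathrm{FPA}$ over regular instances is at least $(1+\Omega)\frac n{n-1}$.*

*Proof.* Let $C=1$ and let $\epsilon\to0$. Take $F(v)=v/(v+\epsilon)$ on $[0,1-\epsilon]$ and $F(v)=v$ on $[1-\epsilon,1]$. The virtual value is $-\epsilon$ on the first interval and $2v-1$ on the second, so $F$ is regular. No value exceeds the capacity, so agents bid as if they were risk neutral. By (3),
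$$\mathrm{FPA}=\mathrm{SPA}=(n-1)\,\epsilon\,(1+o(1)).$$

Let $a=1/(1+\Omega)$ and $z=\sqrt\epsilon$. The mechanism sells only when exactly one agent reports some $v\ge z$. In that case put
$$U_0(v)=a(v-z),\qquad x_0(v)=\min\{1,\ a+U_0(v)\}.$$
The agent wins at price $v-1$ with probability $U_0(v)$, and at price $v$ with probability $x_0(v)-U_0(v)$.

Condition on the other agents being below $z$, and suppose type $v$ reports $v'\ge z$. Her utility is $U_0(v')+(v-v')(x_0-U_0)(v')$ if $v'\le v$, and $U_0(v')-(v'-v)x_0(v')$ otherwise. Since $x_0-U_0\le a\le x_0$, both are at most $a(v-z)$. A report below $z$ yields zero. So the mechanism is BIC.

The conditional expected payment of type $v\ge z$ is
$$vx_0(v)-U_0(v)\ \ge\ az(1-v)+p_0(v),\qquad p_0(v)=v\min(av,\,1-a).$$
Integrating $az(1-v)$ against $F$ over $v\ge z$ gives $a\epsilon(1+o(1))$. Since $(1-a)/a=\Omega=\ln(1/\Omega)$, integrating $p_0$ gives $\epsilon(1+o(1))$ times
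$$\int_0^1\frac{p_0(v)}{v^2}\,dv+p_0(1)=a\Omega+(1-a)\ln\frac1\Omega+(1-a)=1+\Omega-a.$$
The conditioning event has probability $F(z)^{n-1}\to1$. The revenue is therefore at least $n(1+\Omega)\epsilon(1+o(1))$. ∎

## 4 An Upper Bound on Optimal Revenue

We first bound the competition an agent faces in terms of the second-price revenue. For $s>0$ let
$$P(s)=\int_0^sS,\qquad X(s)=\int_0^s(1-G).$$
When values are truncated at $s$, these are the expected second highest of $n$ values and the expected highest of $n-1$ values.

**Lemma 4.1.** *For every regular distribution, of finite mean or not, and every $s>0$:*

*(a) $s(1-G(s))\le P(s)$;*

*(b) $X(s)\le1.43\,P(s)+0.168\,s$.*

The proof is in Appendix A.1. Define $t$ by $W(t)=C$, so that $t=C+X(t)$. We call the capacity *small* if $C\le3.85\,P(t)$ and *large* otherwise. Fix a BIC mechanism, with $x,U,y$ as in Lemma 2.1.

### 4.1 Small Capacities

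**Theorem 4.2.** *If the capacity is small, then $\mathrm{OPT}\le\mathrm{MYE}+\Omega\frac n{n-1}\mathrm{SPA}+\langle M\rangle$.*

*Proof.* By (IC), $y\le U'$ almost everywhere on the support. Integrating over the support,
$$\langle(v-\varphi^+)\,y\rangle\le\int\mu U'\le\langle U\rangle.\tag{4}$$

Next fix $u<t$ in the support and let $Q=\max_{u\le v\le t}v\mu(v)$. Since $v\mu(v)$ is unimodal,
$$\langle(v-\varphi^+)\mathbf 1_{u\le v<t}\rangle=u\mu(u)+\int_u^t\mu-Q\le\int_0^t\min\Big(\mu(u),\frac Qv\Big)dv-Q=Q\ln\frac{t\mu(u)}Q\le\frac te\,\mu(u).$$
This is the calculation behind the $1/e$ regret bound for pricing (Bergemann and Schlag, 2008). Because $U$ is non-negative and non-decreasing, it implies
$$\langle(v-\varphi^+)\,U\,\mathbf 1_{v<t}\rangle\le\tfrac te\langle U\rangle.\tag{5}$$

Let $\beta=eC/(t+eC)$. Define $\lambda=\beta\varphi^++(1-\beta)v$ for $v<t$ and $\lambda=v$ for $v\ge t$. This function is non-negative and non-decreasing. Since $x=y+U/C$, (4) and (5) give $\langle(v-\lambda)x\rangle\le\langle U\rangle$. By Lemma 2.1, the revenue is at most
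$$\langle\lambda G\rangle\le\mathrm{MYE}+(1-\beta)\int_0^t\mu G+\int_t^\infty\mu G.$$
The last integral equals $\langle(W-C)^+\rangle$, which is at most $\langle M\rangle$.

Put $T=t/P(t)\ge1$ and $\xi=X(t)/P(t)$, so that $C/P(t)=T-\xi$. By (1), the middle term equals
$$\frac{T(\xi-1)}{T+e(T-\xi)}\cdot\frac n{n-1}\,P(t).$$
As $P(t)\le\mathrm{SPA}$, it suffices to show that the first factor is at most $\Omega$. This is equivalent to
$$\xi\le\rho(T):=\frac{(1+\Omega+e\Omega)\,T}{T+e\Omega}.$$

Integrating Lemma 4.1(a) gives $\xi\le1+\ln T\le\ln2+T/2$. Part (b) gives $\xi\le1.43+0.168T$. With $T-\xi\le3.85$, the latter implies $T\le6.35$. Since $\rho$ is concave, the following values show that it dominates the first line on $[1,2.2]$ and the second on $[2.2,6.35]$.

| $T$ | $1$ | $2.2$ | $6.35$ |
|---|---|---|---|
| $\rho(T)$, rounded down | $1.223$ | $1.827$ | $2.501$ |
| $\ln2+T/2$, rounded up | $1.194$ | $1.794$ | |
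| $1.43+0.168T$, rounded up | | $1.800$ | $2.497$ |

Hence $\xi\le\rho(T)$. ∎

### 4.2 A Bound for Equal-revenue Distributions

The large-capacity case reduces to a statement about one agent. Given $C\ge3.85$, define $k>3.8$, $h$ and $\tau$ by
$$\Omega C=k-0.7(1+\ln k),\qquad h=\tfrac34+\ln k,\qquad\tau=C+h.$$
For $s\ge k$, let $L_s=\ln\frac{\min(s,\tau)}k$. Appendix A.2 checks that $h\le k\le C$ and $L_s\le\Omega$.

Let $E_s$ be the equal-revenue measure truncated at $s$. It has density $1/v^2$ on $(0,s)$ and an atom of mass $1/s$ at $s$, so $E_s[v,\infty)=1/v$ for $v\le s$.

**Lemma 4.3.** *Let $C\ge3.85$. Suppose that $x$ and $U$ are defined on $(0,\infty)$, vanish near $0$, and satisfy $0\le U/C\le x\le1$ and (IC). Then there is $\eta\in(0,0.262]$ such that*
$$D_s=\int_0^{\min(s,k)}\frac{(v-\eta)^+}{v^2}\,x(v)\,dv-\int U\,dE_s$$
*satisfies:*

*(a) $D_s\le\Omega g-\eta(1-g/s)$ whenever $\eta<s<k$ and $g\ge\max(0.36,\ 1-1/s)$;*

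*(b) $D_s\le(\Omega-\eta-L_s)\,g$ whenever $s\ge k$ and $1-1/k\le g\le1$.*

The proof is in Appendix A.2. In the application, $g$ is $G(s)$ and $\eta$ is a shadow price for the single item.

### 4.3 Large Capacities

**Theorem 4.4.** *If the capacity is large, then $\mathrm{OPT}\le(1+\Omega)\mathrm{MYE}+\langle M\rangle$.*

*Proof.* **Step 1: the origin.** Let $r_1$ satisfy $\mu(r_1)=1.02$. If $\varphi(r_1)>0$, put $r=r_1$ and $\theta=\varphi(r_1)$. Otherwise put $\theta=0$ and let $r\ge r_1$ be a monopoly price. In both cases $\varphi\le\theta$ below $r$ and $\varphi\ge\theta$ above $r$.

Let $B=\langle(\varphi-\theta)G\,\mathbf 1_{v\ge r}\rangle$. Then $\mathrm{MYE}\ge B+\theta(1-e^{-1.02})$. Since $(1+\Omega)(1-e^{-1.02})>1$,
$$\theta+(1+\Omega)B\le(1+\Omega)\mathrm{MYE}.$$
The revenue is at most $\theta+\langle(v-\theta)x-U\rangle$. From now on, subtract $\theta$ from all values and virtual values. In the new coordinates it suffices to prove
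$$\langle vx-U\rangle\le(1+\Omega)B+\langle M\rangle.\tag{6}$$

The function $R(v)=v\mu(v)$ rises to its maximum $K=R(r)>0$ and then falls to zero. Let $\nu=-dR=n\varphi f\,dv$ on $[r,\infty)$. This measure has mass $K$, and $B=\int G\,d\nu$.

**Step 2: the unit.** Rescale money so that $\min\{K,P(t)\}=1$, where $P(t)$ refers to the unshifted distribution. Then $K\ge1$, $C\ge3.85$ and $r=K/\mu(r)>0.98$. Take $k,h,\tau$ from Section 4.2. We claim that
$$G(s)\ge1-\frac1s\ \ (0<s\le C),\qquad\int_0^k(1-G)\le h,\qquad G(r)\ge0.36.\tag{7}$$

The shifted distribution is stochastically dominated by a regular distribution on $[0,\infty)$ that has $P(C)\le1$. If $P(t)=1$, take the unshifted distribution and use $C\le t$. If $K=1$, take the distribution function $1-1/(nv)$ on $[1/n,\infty)$, whose second-price revenue is $1$.

Lemma 4.1(a), applied to the dominating distribution, gives the first claim. Part (b) at $s=3.8$ then gives
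$$\int_0^k(1-G)\le2.0684+\ln(k/3.8)\le h.$$
Finally, $G(r)\ge(1-\frac1n)^{n-1}(1-\frac{0.02}{n-1})^{n-1}\ge0.98/e>0.36$.

**Step 3: relabeling low types.** Let $r'=\min(r,k)$ and $K'=R(r')$. Give each type $v<r'$ the label $\hat v=K'/\mu(v)$, and put $\hat v=v$ otherwise. For $v<r'$, concavity of $R$ in $\mu$ and $\varphi(v)\le0$ give
$$K'\le R(v)+\varphi(v)\big(\mu(r')-\mu(v)\big)\le R(v)-\varphi(v)\mu(v)=\frac{\mu(v)^2}{nf(v)}.$$
Hence $d\hat v/dv\le1$. Relabeling therefore raises values and shrinks the distances between them, so (IC) holds for the labels.

View $x$ and $U$ as functions of the label. Extend them by $x=U=0$ below the range of labels, which begins at $K'/n>0$, and by $x=1$, $U=C$ above it. This preserves (IC). Let $\eta$ and $D_s$ be given by Lemma 4.3, and define
$$\lambda(v)=\begin{cases}\eta,&v<r',\\ \eta+(1-\eta/v)\,\varphi(v),&r'\le v<k,\\ v,&v\ge k.\end{cases}$$
The middle case occurs only if $r'=r$, and there $0\le\varphi(v)\le v$ and $v>\eta$. So $\lambda$ is non-negative and non-decreasing, and Lemma 2.1 gives
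$$\langle vx-U\rangle\le\langle\lambda G\rangle+\langle(\hat v-\lambda)x-U\rangle.\tag{8}$$

**Step 4: the first term of (8).** Write $v=\varphi+\mu/(nf)$ for $v\ge k$. If $r>k$, the virtual values on $[k,r]$ contribute $-\int_k^rG\,dR\le-G(k)(K-K')$. If $r\le k$, then $K'=K$. In both cases,
$$\langle\lambda G\rangle\le B+\eta F(k)^n-\eta\int_{s<k}\frac{G(s)}s\,d\nu-G(k)(K-K')+\int_k^\infty\mu G\,dv.$$

We bound the last integral. Since $k\le C$, we have $CG(z)\ge\int_0^zG$ for $0\le z\le k$. The definition of $V$ and (7) then give $V(k)\ge\int_0^kG\ge k-h$. On $[k,s]$, the slope of $V$ is at most $G(s)$, and its total increase is at most $CG(s)-(k-h)\le G(s)(\tau-k)$. As $1/v$ is decreasing, it follows that $\int_k^sdV/v\le G(s)L_s$.

Now use $G\,dv=dM+dV$ and $\mu(v)\le\nu[v,\infty)/v$ to obtain
$$\int_k^\infty\mu G\,dv\le\langle M\rangle+\int_{s\ge k}G(s)L_s\,d\nu.$$
Since $K\ge1$, we also have $F(k)^n\le\int F(k)^n\,d\nu\le\int_{s<k}d\nu+\int_{s\ge k}G\,d\nu$. Altogether,
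$$\langle\lambda G\rangle\le B+\langle M\rangle+\int_{s<k}\eta\Big(1-\frac Gs\Big)d\nu+\int_{s\ge k}(\eta+L_s)G\,d\nu-G(k)(K-K').\tag{9}$$

**Step 5: the second term of (8).** Define a measure $\tilde\nu\le\nu$ by $\tilde\nu[v,\infty)=\min\{K',\nu[v,\infty)\}$. For $v\ge K'/n$, the expected number of agents with label at least $v$ is at least
$$\tilde\nu[v,\infty)/v=\int E_s[v,\infty)\,d\tilde\nu(s),$$
with equality for $v\le k$. Since $U$ is non-decreasing and vanishes below $K'/n$, we get $\langle U\rangle\ge\iint U\,dE_s\,d\tilde\nu(s)$.

At a label $v<k$, the density of agents times $v-\lambda$ equals $(v-\eta)\,\tilde\nu[v,\infty)/v^2$. At larger labels $v-\lambda=0$. Hence
$$\langle(\hat v-\lambda)x-U\rangle\le\int D_s\,d\tilde\nu(s).$$

By (7), Lemma 4.3 applies with $g=G(s)$. The measure $\nu-\tilde\nu$ has mass $K-K'$ and lives on $s\ge k$, where $(\Omega-\eta-L_s)G\ge-\eta$. Therefore
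$$\int D_s\,d\tilde\nu\le\Omega B-\int_{s<k}\eta\Big(1-\frac Gs\Big)d\nu-\int_{s\ge k}(\eta+L_s)G\,d\nu+\eta(K-K').\tag{10}$$
Adding (9) and (10) and using $\eta<1-1/k\le G(k)$ proves (6). ∎

## 5 The Approximation Ratio of the First-price Auction

**Theorem 5.1.** *For $n\ge2$ agents with a common capacity and i.i.d. regular values,*
$$\mathrm{OPT}\le(1+\Omega)\,\frac n{n-1}\,\mathrm{FPA}.$$
*For each $n$ the factor is best possible. In particular, the first-price auction is a tight $2(1+\Omega)=3.134\ldots$ approximation over all $n\ge2$.*

*Proof.* Theorems 4.2 and 4.4, together with (2), give
$$\mathrm{OPT}\le(1+\Omega)\tfrac n{n-1}\,\mathrm{SPA}+\langle M\rangle.$$
The upper bound follows from Lemma 2.2 and $M\ge0$. Tightness is Theorem 3.1. ∎

## 6 Conclusions

For risk-neutral agents, the worst-case ratio of the first-price auction is $\frac n{n-1}$. Capacities multiply this ratio by exactly $1+\Omega$, whatever the number of agents.

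The mechanism of Section 3 sometimes charges a winner a negative price, as the two-priced auctions of Fu et al. do. If negative prices are forbidden, our upper bound remains valid, but we do not know the tight constant. Our proof also relies on symmetry, and it does not address agents with different capacities or distributions.

## A Proofs from Section 4

### A.1 Proof of Lemma 4.1

Let $v(q)=\min\{s,F^{-1}(1-q)\}$ be the truncated value at quantile $q$. Both $P(s)$ and $X(s)$ are linear and monotone in $v(\cdot)$. Define the triangle distributions by
$$v_p(q)=\min\Big\{1,\frac{p(1-q)}{q(1-p)}\Big\}\quad(0<p<1),\qquad v_1\equiv1.$$
Below value $1$, the distribution function of $v_p$ is $v/(v+c)$ with $c=p/(1-p)$. Write $(1-p)^{n-1}=e^{-b}$. By (3), the second-price revenue of $v_p$ is $P_p=1-e^{-b}$.

**(a)** Let $p=1-F(s)$, which we may assume is positive. Concavity of $qv(q)$ gives $v(\cdot)\ge s\,v_p(\cdot)$. Hence $P(s)\ge sP_p=s(1-G(s))$.

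**(b)** A non-negative concave function on $[0,1]$ that vanishes at $0$ is a mixture of the functions $qv_p(q)$, with total weight equal to its slope at $0$. So $v(\cdot)$ is a mixture of the $v_p$ with total weight at most $s$. It suffices to prove $X_p\le1.43P_p+0.168$, where $X_p$ denotes $X(1)$ for $v_p$. This is clear for $p=1$.

For $p<1$ and $v<1$, Bernoulli's inequality gives $G(v)=(1+c/v)^{-(n-1)}\ge e^{-b/v}$. With $I(b)=\int_b^\infty e^{-u}\,du/u$, we obtain
$$X_p-1.43P_p\le\int_0^1(1-e^{-b/v})\,dv-1.43P_p=bI(b)-0.43(1-e^{-b}).$$
The derivative of the right side is $I(b)-1.43e^{-b}$. The function $e^bI(b)=\int_0^\infty\frac{e^{-u}}{b+u}\,du$ decreases from $\infty$ to $0$. So the maximum is at the unique $b^*$ with $I(b^*)=1.43e^{-b^*}$.

The power series of $I$ gives $I(b)\le-0.5772-\ln b+b-b^2/4+b^3/18$ for $b\le1$. Hence $I(0.22)<1.146<1.43e^{-0.22}$, and $b^*<0.22$. The maximum equals $1.43be^{-b}-0.43(1-e^{-b})$ at $b=b^*$. This expression increases on $[0,0.22]$ and is less than $0.168$ at $0.22$. ∎

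### A.2 Proof of Lemma 4.3

Write $m=1+\ln k$. At $k=3.8$ we have $m=2.3350\ldots$ and $C=3.8182\ldots$. For all $k\ge3.8$,
$$k\le C,\qquad k\ge1.82\,h,\qquad k-h\ge0.44\,C,\qquad h>2.08.\tag{11}$$
Each inequality holds at $k=3.8$, and its slack increases with $k$.

Let $a=\sup_{0<z\le k}y(z)\in[0,1]$. Choose
$$(c,\bar a)=\begin{cases}(0.46,\ 1-1/k)&\text{if }a\le1-1/k,\\(0.8,\ 1)&\text{otherwise,}\end{cases}\qquad\ell=\ln\frac kc,\qquad\eta=\eta_c=\frac{c^2\ell}C.$$
Since $\ell/k$ decreases and $C/k$ increases, $\eta$ decreases in $k$. Evaluating at $k=3.8$ gives $\eta\le0.262$ and $\eta C\ge0.44$ in both cases. Put $w(v)=(v-\eta)^+/v^2$ and
$$H_s(z)=\int_z^s\frac{v-z}v\,dv,\qquad\Lambda_s=\sup_{0<z\le s}\Big\{\frac{H_s(z)}C-\frac\eta z+\frac\eta s\Big\}\ge0.$$
The first three steps prove
$$D_s\le a\Lambda_s\ \ (\eta<s<k),\qquad D_s\le a(\Lambda_k-L_s)\ \ (s\ge k).\tag{12}$$
Since $U$ is non-decreasing, $D_s\le D_\tau$ for $s>\tau$. So in proving (12) we may assume $s\le\tau$.

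**Step 1: a convex comparison function.** Let
$$\alpha(v)=\sup_{0<z\le\min(v,k)}y(z),\qquad\tilde U(v)=\int_0^v\alpha,\qquad\Delta=(\tilde U-U)^+,$$
and let $\delta=\alpha-y\ge0$ on $(0,k]$.

We first show that $U\ge\tilde U$ on $(0,C]$, as in the convexification of Fu et al. Given a finite set $Z\subset(0,k]$, chain (IC) through the points of $Z$ at which $y$ sets a new record. For $v\le C$ this gives
$$U(v)\ge\int_0^v\max\{y(z):z\in Z,\ z\le u\}\,du,$$
where an empty maximum is zero. Let $Z$ increase to a countable set that contains a maximizing sequence for $y$ on $(0,u]$, for $u=k$ and for every rational $u<k$. The integrand then increases to $\alpha$ almost everywhere.

Beyond $C$ the comparison can fail, but we have
$$\Delta(v)\le\delta(z)(v-z)\qquad\text{for }C<v\le\tau\text{ and }v-C\le z\le k.\tag{13}$$
Indeed, if $\alpha(z)=a$, then (IC) gives $U(v)\ge\tilde U(z)+(a-\delta(z))(v-z)=\tilde U(v)-\delta(z)(v-z)$. If $\alpha(z)<a$, there are points $z'\in(z,k]$ with $y(z')\to a$. For these, (IC) gives $U(v)\ge\tilde U(v)-(a-y(z'))(v-z')$, so $\Delta(v)=0$.

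**Step 2: charging $\Delta$ to $\delta$.** We show that
$$\int\Delta\,dE_s\le\int_0^kw\,\delta.\tag{14}$$
This is trivial for $s\le C$, so let $C<s\le\tau$.

For the continuous part of $E_s$, pair $v\in(C,\tau]$ with $z=(h+v-C)/2\in(h/2,h]$. Then $z\ge v-C$. By (11), $1-\eta/z\ge0.74$ and $h\le0.55C$, so
$$2Cz=Ch+C(v-C)\le(1-\eta/z)\,v^2.$$
Thus $2C/v^2\le w(z)$, and (13) gives $\int_C^s\Delta(v)v^{-2}\,dv\le\int_{h/2}^hw\delta$.

For the atom, use (13) with every $z\in[h,k]$. Since $s/(s-z)\ge\tau/(\tau-z)$,
$$\int_h^kw\delta\ \ge\ \frac{\Delta(s)}s\Big(1-\frac\eta h\Big)\int_h^k\frac{\tau\,dz}{z(\tau-z)}=\frac{\Delta(s)}s\Big(1-\frac\eta h\Big)\ln\frac{k/h}{1-(k-h)/C}.$$
By (11), the coefficient of $\Delta(s)/s$ is at least $0.87\ln(1.82/0.56)>1$. This proves (14).

**Step 3: decomposing $\alpha$ into steps.** Let $\sigma=\min(s,k)$, and substitute $x=\alpha-\delta+U/C$ in $D_s$. On $(0,\sigma)$, the coefficient of $U$ is $w/C-1/v^2\le0$, because $k\le C$. Steps 1 and 2 therefore give
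$$D_s\le\int_0^\sigma w\Big(\alpha+\frac{\tilde U}C\Big)dv-\int_0^s\frac\alpha v\,dv=\int_0^\sigma\Phi\,d\alpha-a\ln\frac s\sigma,$$
where
$$\Phi(z)=\int_z^\sigma\Big[w(v)\Big(1+\frac{v-z}C\Big)-\frac1v\Big]dv.$$
For $z\ge\eta$, we have $\Phi(z)\le H_\sigma(z)/C-\eta/z+\eta/\sigma\le\Lambda_\sigma$. For $z<\eta$, we have $\Phi'(z)\ge1/\eta-\ln(k/\eta)/C>0$, so again $\Phi(z)\le\Lambda_\sigma$. The measure $d\alpha$ has mass at most $a$, and (12) follows.

**Step 4: properties of $\Lambda_s$.** For fixed $z$, the expression inside the supremum is convex in $s\ge z$ and vanishes at $s=z$. Its positive part, extended by zero to $s<z$, is convex. Hence $\Lambda_s$ is convex in $s$.

Concavity of the integrand gives $H_s(z)\le(s-z)^2/(s+z)$. For $s\le25/16$,
$$\frac{zs(s-z)}{s+z}\le(3-2\sqrt2)s^2<0.44\le\eta C.$$
So $\Lambda_s=0$ for $s\le25/16$.

To compute $\Lambda_k$, we minimize $\psi(z)=z+z\ln(k/z)+c^2\ell/z$ on $(0,k]$. Its derivative has the sign of $z^2\ln(k/z)-c^2\ell$, and $z^2\ln(k/z)$ is unimodal with peak at $k/\sqrt e>c$. So the minimum is at $c$ or at $k$. Since $k/c\ge4.75$, we have $\psi(c)=c+2c\ell\le k\le\psi(k)$. Thus
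$$\Lambda_k=\frac{k-c-2c\ell}C+\frac\eta k.$$

**Step 5: two numerical inequalities.** For all $k\ge3.8$ we claim that
$$L_\tau\le\Omega-\eta_{0.46},\tag{15}$$
and that, for both choices of $(c,\bar a)$,
$$\frac\eta{k^2}+\bar a\Lambda_k\le(\Omega-\eta)\Big(1-\frac1k\Big).\tag{16}$$

For (15), put $d=0.1328m+0.1417$. Then $\Omega\tau\le k-d$, so $L_\tau\le\Omega-d/k$. With $c=0.46$, the inequality $\eta\le d/k$ reads $\Omega c^2\ell\le d(1-0.7m/k)$. Its left side is at most $0.1201m-0.0268$, so it suffices that
$$0.7\,md/k\le0.0127m+0.1685.$$
At $k=3.8$, the left side is below $0.195$ and the right side is above $0.198$. The left side decreases in $k$ and the right side increases.

For (16) with $c=0.46$, substituting $\Lambda_k$ and $\Omega C=k-0.7m$ gives the equivalent inequality
$$c^2\ell\,\frac k{k-1}-c-2c\ell+0.7m\le0.$$
Since $m\le\ell+0.2235$, the left side is at most $-0.3035+0.2116\,\ell/(k-1)$. This is negative, because $\ell/(k-1)\le0.76$.

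For (16) with $c=0.8$, the equivalent inequality is
$$c^2\ell\Big(1+\frac1{k^2}\Big)-c-2c\ell+0.7m+1-\frac{0.7m}k\le0.$$
Since $m\le\ell+0.7769$, it suffices that $0.26m+0.7m/k-0.64\ell/k^2\ge0.946$. We have $\ell/(mk)\le0.176$, so the left side is at least $m(0.26+0.587/k)$. This exceeds $0.967$ at $k=3.8$, and its derivative $(0.26k-0.587\ln k)/k^2$ is positive.

**Step 6: conclusion.** For part (a), it is enough to take $g=\max(0.36,\,1-1/s)$. If $s\le25/16$, then $g=0.36$ and $\Lambda_s=0$, and
$$\eta(1-g/s)\le0.262\cdot0.7696<0.36\,\Omega.$$
If $25/16\le s\le k$, then $g=1-1/s$, and by (12) it suffices that
$$\frac\eta{s^2}+\bar a\Lambda_s\le(\Omega-\eta)\Big(1-\frac1s\Big).$$
The left side is convex in $s$ and the right side is concave. We have just checked $s=25/16$, and the case $s=k$ is (16).

For part (b), by (12) it suffices that
$$a\Lambda_k+(g-a)L_s\le(\Omega-\eta)g.\tag{17}$$
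If $c=0.46$, then $a\le g$. Both $\Lambda_k$ and $L_s$ are at most $\Omega-\eta$ by (15) and (16), so (17) holds.

If $c=0.8$, then (16) gives $\Lambda_k\le(\Omega-\eta)(1-1/k)$. This proves (17) when $g\le a$. When $g>a$, it reduces (17) to
$$(g-a)(L_s-\Omega+\eta)\le(\Omega-\eta)\,a/k.$$
Here $g-a<1/k$. Since $\eta_{0.46}\ge0.33\,\eta_{0.8}$, (15) gives $L_s-\Omega+\eta\le0.67\eta<0.18$. On the other side, $(\Omega-\eta)a>0.305\cdot0.73>0.22$. This proves (17), and the lemma. ∎
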